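\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\bt}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cn}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\comb}{\dashv}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Condensation in Josephson arrays on arbitrary networks]
{Ground state condensation in interacting Josephson arrays on arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the networks on which an array of Josephson junctions with non zero charging energy has a condensate at zero temperature. Let $G$ be any infinite connected graph of bounded degree. When the Josephson coupling is large, the ground state of the quantum phase model on $G$ breaks the gauge symmetry if and only if $G\times\bz$ is transient. How large the coupling must be depends only on the maximal degree, and the condensate survives arbitrary offset charges. The criterion follows from a sharper result: the harmonic approximation gives the logarithm of the two--point function with a relative error which tends to zero at large coupling, uniformly over all finite graphs of given maximal degree and all pairs of vertices. In particular, condensation takes place whenever the volume growth has exponent larger than one. This includes the Sierpi\'nski gasket and the comb graphs, for which we also find the shape of the condensate. No symmetry, planarity or isoperimetric assumption is made.
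\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of Bose--Einstein condensation on inhomogeneous networks began with the proposal \cite{BC} that the wiring of an array of Josephson junctions can by itself make Cooper pairs condense, even in low dimension. The standard example is the comb $\bz\comb\bz$, obtained by attaching a copy of $\bz$ to each vertex of $\bz$. The mathematical theory was developed by Fidaleo, Guido and Isola \cite{FGI} and by Fidaleo \cite{F} for the Pure Hopping model, in which the pairs do not interact. It culminates in a criterion valid on general networks: locally normal equilibrium states with a condensate exist exactly when the adjacency matrix is transient \cite{F}.

In an actual array the pairs repel each other through the charging energy of the superconducting islands. The standard Hamiltonian, which describes the Bose--Hubbard model at large filling \cite{FWGF}, is that of the \emph{quantum phase} or \emph{quantum rotor} model,
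\begin{equation}\label{ham}
H=\frac U2\sum_{x\in V}(n_x-\nu_x)^2-J\sum_{\{x,y\}\in E}\cos(\theta_x-\theta_y)\,,\qquad n_x=-i\frac{\partial}{\partial\theta_x}\,.
\end{equation}
Here $G=(V,E)$ is the network, $U,J>0$, and the $\nu_x\in\br$ are offset charges. We put $\kappa=\sqrt{J/U}$. Our aim is to find the criterion for condensation in the ground state of \eqref{ham}.

Let $L\geq0$ be the Laplacian of $G$. If the angles are treated as real variables and the cosine as a parabola, one finds
\begin{equation}\label{harm}
\langle e^{i(\theta_x-\theta_y)}\rangle\approx e^{-R(x,y)/4\kappa}\,,\qquad
R(x,y):=\langle L^{-1/2}(\delta_x-\delta_y),\delta_x-\delta_y\rangle\,.
\end{equation}
This suggests order when the spectral dimension exceeds one. Such a picture is discussed for free fields in \cite{Ev}, and for $O(n)$ rotors in the limit $n\to\infty$ in \cite{TT}. For interacting bosons on the comb, long range order along the backbone is predicted in \cite{KPRS,RP}. But \eqref{harm} ignores quantum phase slips, that is, vortices in space--time. These are responsible for the Mott insulator at small $\kappa$, and already for $G=\bz$ controlling them is the Berezinskii--Kosterlitz--Thouless problem, solved in the classical setting by Fr\"ohlich and Spencer \cite{FS}.

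Ground state order is known on $\bz^d$, $d\geq2$, by reflection positivity \cite{WPS}. We know of no earlier proof for the comb or the Sierpi\'nski gasket, and of no general criterion. For classical spins, a converse of the Mermin--Wagner theorem for graphs which are transient on the average appears in \cite{BCV}. Ordinary transience is not enough there, since the classical rotor has no phase transition on certain transient trees (see \cite{PS}). So the harmonic approximation can fail on an irregular graph. We show that for the ground state of \eqref{ham} at large $\kappa$ it never does. The main results are the following.
\begin{itemize}
\item[(i)] For $\nu=0$, the exponent in \eqref{harm} is correct up to a factor $1+o(1)$ as $\kappa\to\infty$, uniformly in $x$, $y$ and in the finite graph $G$, given only a bound on the degree. The lower bound holds for all offset charges (Theorem \ref{main}).
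\item[(ii)] Let $G$ be infinite. If $G\times\bz$ is transient, the gauge symmetry is broken for all offset charges as soon as $\kappa$ exceeds a constant depending only on the maximal degree. If $G\times\bz$ is recurrent and $\nu=0$, the condensate vanishes for every $\kappa$ (Theorem \ref{crit}).
\item[(iii)] Volume growth $r(\log r)^{2+\alpha}$, $\alpha>0$, around a single vertex suffices for symmetry breaking. If it holds uniformly, the condensate is macroscopic (Corollary \ref{grow}).
\item[(iv)] On a comb, the condensate is bounded below on the backbone and decays along the teeth as a power, with exponent $(1+o(1))/4\pi\kappa$ (Theorem \ref{combthm}).
\end{itemize}
The table compares the two criteria on the networks considered in \cite{F}. Its middle column is taken from that paper and governs the free gas at positive temperature. Neither criterion implies the other.

\medskip
\begin{center}
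\begin{tabular}{|l|c|c|}
\hline
network & adjacency matrix & order for \eqref{ham}, $\kappa$ large, $\nu=0$\\ \hline
$\bz$, star graph & recurrent & no\\
$\bn$ & transient & no\\
$\bz^2$ & recurrent & yes\\
$\bz^d$, $d\geq3$ & transient & yes\\
$\bz^d\comb\bz$, $d=1,2$ & recurrent & yes\\
$\bz^d\comb\bz$, $d\geq3$ & transient & yes\\
$\bn\comb\bz$, $\bn\comb\bz^2$ & transient & yes\\ \hline
\end{tabular}
\end{center}
\medskip

The upper bound in (i) is the argument of McBryan and Spencer \cite{MS}. For the lower bound we follow Garban and Spencer \cite{GS}, who used the Nishimori line, the synchronisation theorem of \cite{AMMSS} and the inequality of \cite{MMP} to deduce order from the solution of an inference problem. Their estimator averages over paths with exponential intersection tails. This tool is not available in the plane, and the space--time of a general network contains arbitrarily large planar regions.

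We use a different estimator. After a cheap modification, the space--time of \emph{every} network consists of one plane together with a family of lines glued to it. On this structure we reconstruct the curl of the noise from its values modulo one, scale by scale. The lines do not influence the plane or each other, and this makes all estimates independent of the geometry of $G$. The removal of isolated clusters of errors at increasing scales is an idea from error correction \cite{Ga,BH}. A related reconstruction problem, for the planar free field, is solved in \cite{GSe}.

We treat neither positive temperature nor the Bose--Hubbard model at finite filling, and absence of order is proved only for $\nu=0$.

The paper is arranged as follows. Section \ref{sec:prel} contains the spectral estimates, and Section \ref{sec:stat} the correlation inequalities and the upper bound. Sections \ref{sec:rec} and \ref{sec:err} solve the inference problem and are purely probabilistic. The general theorems are proved in Section \ref{sec:gen} and applied to combs in Section \ref{sec:comb}.

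\section{Preliminaries}\label{sec:prel}

A \emph{network} is a connected simple graph $G=(V,E)$ with at least two vertices and all degrees at most $D$, where $D\geq2$. We orient the edges and put $(df)(u,v)=f(v)-f(u)$ and $L=d^*d$, so that $0\leq L\leq2D$. The ball of radius $r$ about $x$ is $B(x,r)$. Negative powers of $L$ are taken on the orthogonal complement of $\ker L$, which consists of the constants if $G$ is finite and is trivial otherwise. Besides $R(x,y)$, we use
$$
R(x):=\langle L^{-1/2}\delta_x,\delta_x\rangle\in(0,+\infty]\,.
$$
Note that $R(x,y)\leq2R(x)+2R(y)$.

Suppose that $G$ is infinite. By Fourier transform, the Green function of the Laplacian of $G\times\bz$ at $(x,0)$ is $\langle(L^2+4L)^{-1/2}\delta_x,\delta_x\rangle$. Hence
\begin{equation}\label{trans}
R(x)<\infty\iff G\times\bz\text{ is transient for the simple random walk.}
\end{equation}
For finite $\Lambda\subset V$, let $L_\Lambda$ be the compression of $L$ to $\ell^2(\Lambda)$, and put $R_\Lambda(x)=\langle L_\Lambda^{-1/2}\delta_x,\delta_x\rangle$. The diagonal entries of $(L_\Lambda+\omega^2)^{-1}$ increase to those of $(L+\omega^2)^{-1}$. Since
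\begin{equation}\label{sqrt}
\lambda^{-1/2}=\frac2\pi\int_0^\infty\frac{d\omega}{\lambda+\omega^2}\,,
\end{equation}
we get $R_\Lambda(x)\uparrow R(x)$ as $\Lambda\uparrow V$.

The next estimate is a spectral form of the known relation between volume growth and heat kernel decay \cite{BCG}.

\begin{Lemma}\label{spec}
Let $\mu_x(s)=\langle 1_{(0,s]}(L)\delta_x,\delta_x\rangle$. For every integer $r\geq0$,
$$
\mu_x(s)\leq\frac2{|B(x,r)|}+2rs\,,
$$
and the first term can be omitted if $B(x,r)=V$. In particular, $\mu_x(s)\leq4\sqrt s$.
\end{Lemma}
\begin{proof}
Put $f=1_{(0,s]}(L)\delta_x$ and $\mu=\mu_x(s)$. Then $f(x)=\|f\|^2=\mu$ and $\|df\|^2\leq s\mu$. Some $y\in B(x,r)$ has $f(y)\leq(\mu/|B(x,r)|)^{1/2}$. If $B(x,r)=V$, some $y$ has $f(y)\leq0$, as $f$ has mean zero. Summing along a geodesic gives $f(x)-f(y)\leq\sqrt{rs\mu}$, and the first claim follows. For the last one, take $r=\lfloor s^{-1/2}\rfloor$ and note that $|B(x,r)|\geq r+1$ unless $B(x,r)=V$.
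\end{proof}

\begin{Prop}\label{vol}${}$
\begin{itemize}
\item[(i)] If, for some $c,\alpha>0$,
\begin{equation}\label{growth}
|B(x,r)|\geq\min\{|V|,\,c\,r(\log r)^{2+\alpha}\}\,,\qquad r\geq2\,,
\end{equation}
then $R(x)$ is bounded by a constant depending only on $c$ and $\alpha$.
\item[(ii)] If $G$ is infinite and $\sum_r|B(x,r)|^{-1}=\infty$, then $R(x)=\infty$.
\end{itemize}
\end{Prop}
\begin{proof}
(i) For small $s$, Lemma \ref{spec} with $r=\lceil s^{-1/2}|\log s|^{-1-\alpha/2}\rceil$ gives $\mu_x(s)\leq Cs^{1/2}|\log s|^{-1-\alpha/2}$. Now use $R(x)=\frac12\int_0^\infty s^{-3/2}\mu_x(s)\,ds$.

(ii) The edge boundaries of the sets $B(x,r)\times[-r,r]$ are disjoint cutsets of $G\times\bz$. Those with $2^j\leq r<2^{j+1}$ have total size at most $C2^j|B(x,2^{j+1})|$. By the Nash-Williams and Cauchy--Schwarz inequalities, the resistance to infinity is at least $C^{-1}\sum_j2^j/|B(x,2^{j+1})|=\infty$.
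\end{proof}

\section{Statistical mechanics of the array}\label{sec:stat}

Let $G$ be finite. The operator \eqref{ham} acts on $L^2(\bt^V)$, where $\bt=\br/2\pi\bz$. It has compact resolvent and commutes with the total charge $\sum_xn_x$. In the Fourier basis its off--diagonal entries are non positive, and it is irreducible in each charge sector. So each sector has a unique ground state, with positive Fourier coefficients. Multiplication by $e^{iQ\theta_x}$ changes the sector by $Q$ at the price of shifting $\nu_x$. As $\nu$ is arbitrary, we lose nothing by working in the sector of charge zero. We denote by
$$
\gamma_\nu(x,y):=\langle e^{i(\theta_x-\theta_y)}\rangle=\langle\cos(\theta_x-\theta_y)\rangle
$$
the two--point function of its ground state. It plays the role of the one--particle density matrix, normalised to have trace $|V|$.

If $G$ is infinite and $\Lambda\subset V$ is finite, we keep the terms of \eqref{ham} which meet $\Lambda$ and put $\theta=0$ outside $\Lambda$. The ground state in $L^2(\bt^\Lambda)$ is again unique, with positive Fourier coefficients. The \emph{condensate wave function} is
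$$
\Psi_{\Lambda,\nu}(x):=\langle e^{i\theta_x}\rangle=\langle\cos\theta_x\rangle\,.
$$

In both cases the ground state expectation of a function $F(\theta)$ is the limit, as $S\to\infty$, of
\begin{equation}\label{finS}
\langle Fe^{-SH}1,e^{-SH}1\rangle/\|e^{-SH}1\|^2\,.
\end{equation}
By the Trotter formula, \eqref{finS} is the limit as $\delta\to0$ of the expectation of $F(\theta(0))$ in a classical model on $V\times(\delta\bz\cap[-S,S])$. As functions of the angle difference $\varphi$, its bond weights are $e^{J\delta\cos\varphi}$ in space and $\sum_ne^{-U\delta(n-\nu_x)^2/2}e^{in\varphi}$ in time. For $\nu=0$ the latter can be replaced by $e^{\cos\varphi/(U\delta)}$, since both random walks converge to the same Brownian motion. We call the resulting model the \emph{XY approximation}. The boundary condition outside $\Lambda$ amounts to merging all exterior space--time vertices into one.

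We use the duplication argument of Ginibre \cite{Gi} and of Messager, Miracle-Sol\'e and Pfister \cite{MMP}. Case (b) below is close to an inequality for shifted lattice Gaussians in \cite{RSD}. On a finite multigraph, $\langle\,\cdot\,\rangle_w$ denotes the normalised integral with weight $\prod_bw_b(d\theta(b))$.

\begin{Lemma}\label{dup}
Suppose that on each bond the pair $(w_b,w'_b)$ has one of the forms
\begin{itemize}
\item[(a)] $w_b=e^{K\cos\varphi}$ and $w'_b=e^{K'\cos\varphi}$, with $0\leq K'\leq K$;
\item[(b)] $w_b=\sum_ne^{-a(n-\nu)^2}e^{in\varphi}$ and $w'_b=\sum_ne^{-an^2}e^{in\varphi}$, with $a>0$, $\nu\in\br$.
\end{itemize}
Then, for every integer vector $p$ and all angles $(\alpha_b)$,
$$
\langle\cos\langle p,\theta\rangle\rangle_w\geq\big|\langle e^{i\langle p,\theta\rangle}\rangle_{w'(\cdot-\alpha)}\big|\,.
$$
\end{Lemma}
\begin{proof}
Both partition functions are positive, since $w_b$ has non negative Fourier coefficients and $w'_b>0$. The kernel $w_b(s-t)w'_b(s+t)$ is positive semidefinite. In case (a), it is the exponential of $(K+K')\cos s\cos t+(K-K')\sin s\sin t$. In case (b), it equals $\sum_{j=0,1}f_j(s)\overline{f_j(t)}$ with $f_j(s)=\sum_{n\in2\bz+j}e^{-a(n-\nu)^2/2}e^{ins}$. The shift by $\alpha_b$ translates both $s$ and $t$ by $\alpha_b/2$, so it preserves this property.

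Write the angles of the two models as $s-t$ and $s+t$, a substitution which preserves Haar measure. For every $\psi\in\br$,
$$
\cos\langle p,s-t\rangle-\cos(\langle p,s+t\rangle-\psi)=2\sin(\langle p,s\rangle-\psi/2)\sin(\langle p,t\rangle-\psi/2)\,.
$$
Its integral against a product of positive semidefinite kernels is non negative. Optimise over $\psi$.
\end{proof}

By (b),
\begin{equation}\label{offs}
\gamma_\nu(x,y)\geq\gamma_0(x,y)\,,\qquad\Psi_{\Lambda,\nu}(x)\geq\Psi_{\Lambda,0}(x)\,.
\end{equation}
By (a), the correlations of the XY approximation increase with every coupling. They therefore increase when vertices are merged, which is the limit of an infinite coupling. In particular $\Psi_{\Lambda,0}(x)$ increases with $J$ and decreases with $\Lambda$, and we can define
$$
\Psi(x):=\lim_{\Lambda\uparrow V}\Psi_{\Lambda,0}(x)\,.
$$

\begin{Prop}\label{upper}
For $\kappa\geq1$,
$$
\gamma_0(x,y)\leq e^{-(1-\kappa^{-2})R(x,y)/4\kappa}\,,\qquad\Psi_{\Lambda,0}(x)\leq e^{-(1-\kappa^{-2})R_\Lambda(x)/4\kappa}\,.
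$$
\end{Prop}
\begin{proof}
Let $p=\delta_x-\delta_y$, $R=R(x,y)$ and $a(t)=(2\kappa)^{-1}L^{-1/2}e^{-|t|\sqrt{UJL}}p$. As in \cite{MS}, shift $\theta(t)$ to $\theta(t)+ia(t)$ in the XY approximation, and use $\operatorname{Re}\cos(\varphi+is)\leq\cos\varphi+\cosh s-1$. In the limit,
$$
\log\gamma_0(x,y)\leq-\langle p,a(0)\rangle+\int_\br\Big(\frac{\|\dot a\|^2}{2U}+J\sum_{e\in E}\big(\cosh da(e)-1\big)\Big)dt\,.
$$
Here $\langle p,a(0)\rangle=R/2\kappa$ and $U^{-1}\int\|\dot a\|^2=J\int\|da\|^2=R/4\kappa$. Moreover $|da(e)|\leq\|da\|\leq1/\kappa$, and $\cosh s-1\leq(1+s^2)s^2/2$ for $|s|\leq1$. This gives the first bound. For the second, take $p=\delta_x$ and replace $L$ by $L_\Lambda$.
\end{proof}

\section{Reconstruction of the curl}\label{sec:rec}

In this section and the next, the vertex set is $\{1,\dots,N\}$. The edges are the \emph{path edges} $(u,u+1)$ and an arbitrary family of further edges, called \emph{chords}, at most $D$ of which meet at any vertex. A chord may be parallel to a path edge.

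Space--time is the product of this multigraph with $\{-T,\dots,T\}$. It has spatial bonds $(e,t)$ for $|t|\leq T$. For $-T\leq t<T$ it has temporal bonds $(u,t)$ and plaquettes $(e,t)$, both extending from time $t$ to $t+1$. We call $t$ the time of the bond or plaquette. A \emph{form} is a real function on the bonds. For $e=(u,v)$ we put
$$
\curl\zeta(e,t)=\zeta(e,t+1)-\zeta(e,t)-\zeta(v,t)+\zeta(u,t)\,.
$$
The adjoint of $\curl$ is denoted by $\partial$. Gradients have zero curl, so $\partial a$ is divergence free for every function $a$ on the plaquettes.

The \emph{noise} is a random form $\eta$. Its entries are independent and symmetric, have densities, and satisfy
\begin{equation}\label{subg}
\E e^{\lambda\eta(b)}\leq e^{\sigma^2\lambda^2/2}\,,\qquad\lambda\in\br\,.
\end{equation}
We use the scales $\ell_0=\lceil1/\sigma\rceil$ and $\ell_{k+1}=\lceil\ell_k^{3/2}\rceil$.

\begin{Prop}\label{rec}
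Let $\sigma\leq\sigma_0(D)$. There are finitely many integer valued random forms $s_0,s_1,\dots$ such that, with $\zeta=\eta+\sum_ks_k$,
\begin{itemize}
\item[(i)] $\curl\zeta$ is a measurable function of $\curl\eta$ modulo $1$;
\item[(ii)] $s_k(b)$ has mean zero, and depends only on the noise at times within $30\ell_k$ of the time of $b$;
\item[(iii)] $\E\langle s_k,f\rangle^2\leq\ell_k^{-40}\|f\|^2$ for every deterministic form $f$.
\end{itemize}
\end{Prop}

The proof occupies the rest of the section. The letter $C$ denotes absolute constants, and $\sigma$ is taken small after these have been fixed.

\subsection*{Sheets and neighbourhoods}
We divide the plaquettes into \emph{sheets}. The \emph{plane} consists of the plaquettes $((u,u+1),t)$, which we identify with the points $(u,t)$ of a rectangle in $\bz^2$. The path bonds and all the temporal bonds are assigned to the plane. The \emph{line} of a chord $e$ consists of the plaquettes $(e,t)$, identified with an interval of $\bz$, and the bonds $(e,t)$ are assigned to it. Distances are taken in the maximum norm. The \emph{depth} of a plaquette is its distance from the complement of its sheet in $\bz^2$ or $\bz$.

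A bond or plaquette of the plane has one \emph{foot}, namely its label $(u,t)\in\bz^2$. A bond or plaquette $(e,t)$ of a chord $e=(u,v)$ has the two feet $(u,t)$ and $(v,t)$. Let $\cn(z,r)$ be the set of bonds and plaquettes which belong to the plane or to the sheet of $z$, and have a foot within distance $r$ of a foot of $z$. For $r\geq1$,
$$
|\cn(z,r)|\leq Cr^2\,,\qquad z'\in\cn(z,r)\Longrightarrow\cn(z',r')\subset\cn(z,r+r')\,.
$$
A random field $F$ is \emph{$r$--local} if each $F(z)$ depends only on the noise in $\cn(z,r)$.

We partition each sheet, with its bonds, into \emph{$\ell$--cells}: the squares or intervals of side $\ell$ whose first \emph{corner} lies in $\ell\bz^2$ or $\ell\bz$. The following observation is used repeatedly. Consider the $\ell$--cells of the plane and of one line, and the restrictions to them of a $30\ell$--local field. Each restriction shares noise variables with at most $C$ others. So the cells can be divided into $C$ \emph{classes}, within each of which the restrictions are independent.

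\subsection*{Test functions}
Let $z=(e,t_0)$ be a plaquette, and $\rho\geq1$ an integer smaller than its depth. If $z$ is in the plane, let $a_{z,\rho}$ be the indicator function of the square of radius $\rho$ about $z$ in the plane.

If $e=(u,v)$ is a chord, we first choose a walk. When $3\rho\leq N$, it makes $\rho$ steps in one direction along the path to reach $u$, crosses $e$, and makes $\rho$ steps in one direction along the path from $v$. When $3\rho>N$, it crosses $e$ and returns to $u$ along the path. For $|t-t_0|\leq\rho$, let $a_{z,\rho}(e',t)$ be the signed number of crossings of $e'$ by this walk, and put $a_{z,\rho}=0$ at other times.

In all cases, $a_{z,\rho}$ and $\partial a_{z,\rho}$ are bounded by $2$ and supported in $\cn(z,3\rho)$. The form $\partial a_{z,\rho}$ has at most $C\rho$ non zero entries. For fixed $z$, each bond lies in its support for at most $C$ values of $\rho$.

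For an interval $I=[r,r']$, with $r'$ smaller than the depth of $z$, put
$$
a_{z,I}=\sum_{\rho\in I}\rho^{-1}a_{z,\rho}\Big/\sum_{\rho\in I}\rho^{-1}\,.
$$
On the sheet of $z$, this function equals $1$ within distance $r$ of $z$ and vanishes beyond distance $r'$. The \emph{tests at scale $\ell$} centred at $z$ are
$$
a_z=a_{z,[\ell^{1.1},\ell^{1.2}]}\,,\qquad a'_z=a_{z,[\ell^{1.3},\ell^{1.4}]}\,.
$$
By the above, each such test $a$ satisfies
\begin{equation}\label{test}
\|\partial a\|_\infty\leq C\ell^{-1.1}\,,\qquad\|\partial a\|^2\leq C/\log\ell\,.
\end{equation}

\subsection*{Transport of charges}
An integer function $q$ on the plaquettes is viewed as a configuration of charges. Moving a unit charge to an adjacent plaquette of its sheet, or out of the sheet, subtracts from $q$ the curl of $\pm\delta_b$, where $b$ is the bond crossed. If $b=(u,t)$ is temporal, this also changes by one unit the charge at $(e,t)$ for each chord $e$ at $u$. There is no other effect on other sheets.

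An \emph{$r$--island} is a non empty subset of the support of $q$ in one sheet which has diameter at most $r$, total charge zero, and distance greater than $r$ from the rest of the support in that sheet. Distinct islands are disjoint. For $r\leq\ell$, \emph{$(r,\ell)$--transport} applies the following rules to the charges present at the start, first on the plane and then, with the updated charges, on each line.
\begin{itemize}
\item The charges of an $r$--island are moved to its lexicographically first point, where they cancel.
\item Any other charge is moved out of the sheet if its depth is at most $10\ell$, and to the corner of its $\ell$--cell otherwise.
\end{itemize}
The moves follow shortest lattice paths, chosen by a fixed rule. The outcome is a decomposition $q=\curl s+q'$, where $s$ and $q'$ are integer valued and odd in $q$, and $q'$ is supported on corners of depth at least $9\ell$. Each unit of charge travels at most $10\ell$ steps. A unit moved in the plane deposits at most two units on any given line.

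\subsection*{The construction}
We build plaquette functions $c_k$, depending only on $\curl\eta$ modulo $1$, together with decompositions
\begin{equation}\label{dec}
c_k=\curl\zeta_k+q_k\,,\qquad\zeta_k=\eta+s_0+\dots+s_k\,,
\end{equation}
in which $q_k$ and $s_k$ are integer valued. One should think of $c_k$ as the current estimate of the curl and of $q_k$ as its remaining error. The decomposition serves only for the analysis, and may depend on the noise itself.

Let $c_0$ be the representative of $\curl\eta$ modulo $1$ in $[-\frac12,\frac12)$. Then $(0,\ell_0)$--transport of $c_0-\curl\eta$ defines $s_0$ and $q_0$.

Given stage $k$, write $\ell=\ell_k$ and $\ell'=\ell_{k+1}$. We use the tests at scale $\ell$ centred at the plaquettes of depth greater than $\ell'$. Such a plaquette $z$ is \emph{alarmed} if $|\langle c_k,a_z\rangle|>\frac12$. It is a \emph{leader} if, moreover, it is lexicographically first among the alarmed plaquettes of its sheet within distance $\ell'$ of it. With $[\,\cdot\,]$ the nearest integer, ties being rounded towards zero, put
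$$
g=\sum_{z\text{ leader}}[\langle c_k,a'_z\rangle]\,\delta_z\,,\qquad c_{k+1}=c_k-g\,,\qquad\tilde q=q_k-g\,.
$$
Then $(\ell^{1.3},\ell')$--transport gives $\tilde q=\curl s_{k+1}+q_{k+1}$, and \eqref{dec} holds at stage $k+1$.

Almost surely, all these fields are odd functions of $\eta$. Also, $c_k$, $q_k$ and $s_k$ are $30\ell_k$--local. Indeed, by induction $c_{k+1}$ and $\tilde q$ are $2\ell'$--local, the outcome of the transport on the plane is $14\ell'$--local, and the outcome on the lines is $26\ell'$--local. The same count applies at stage $0$.

Put $Y_k(z)=\sum_{\cn(z,\ell_k)}|q_k|+\ell_k^{-1}\sum_{\cn(z,\ell_k)}|s_k|$. We show by induction that, for an absolute constant $K$,
\begin{gather}
\Pb(q_k(z)\neq0)\leq\ell_k^{-400}\text{ on the plane},\qquad\Pb(q_k(z)\neq0)\leq\ell_k^{-200}\text{ on the lines},\label{H1}\\
\Pb\big(s_k\not\equiv0\text{ on }\cn(z,\ell_k)\big)\leq\ell_k^{-100}\,,\label{H2}\\
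\E\exp\big(Y_k(z)/K^{k+1}\big)\leq2\,.\label{H3}
\end{gather}
For small $\sigma$ we have $(2K)^{k+1}\leq\ell_k^{0.01}$ for all $k$.

\begin{Lemma}\label{noise}
Suppose that \eqref{H2} and \eqref{H3} hold up to stage $k$. Let $a$ be a test at scale $\ell=\ell_k$, and put $\lambda=4000\log\ell$. Then
$$
\E e^{\lambda|\langle\zeta_k,\partial a\rangle|}\leq2\ell\,,\qquad\text{and so}\qquad\Pb\big(|\langle\zeta_k,\partial a\rangle|\geq\tfrac14\big)\leq2\ell^{-999}\,.
$$
\end{Lemma}
\begin{proof}
The form $f=\partial a$ is supported on the plane and at most one line. Fix $j\leq k$, an $\ell_j$--cell $\square$ of these sheets and an element $z$ of it. For $|\lambda'|\leq C2^j\lambda$, put $\xi=\lambda'\langle s_j,f1_\square\rangle$. This variable is odd in $\eta$, so it has mean zero. By \eqref{test},
$$
|\xi|\leq|\lambda'|\,\ell_jY_j(z)\,\|f1_\square\|_\infty\leq Y_j(z)/(4K^{j+1})\,.
$$
The Cauchy--Schwarz inequality with \eqref{H2} and \eqref{H3} now gives
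$$
\E e^\xi\leq1+\E\,\xi^2e^{|\xi|}\leq\exp\big(\lambda'^2\ell_j^{-40}\|f1_\square\|^2\big)\,.
$$
We multiply these bounds within each class of cells, and apply H\"older's inequality over the classes. We then apply it once more, with exponent $2$ for $\eta$ and $2^{j+2}$ for $s_j$. This yields
$$
\log\E e^{\pm\lambda\langle\zeta_k,f\rangle}\leq\Big(\sigma^2+C\sum_j2^j\ell_j^{-40}\Big)\lambda^2\|f\|^2\leq C\sigma^2\log\ell\leq\log\ell\,.\qedhere
$$
\end{proof}

\begin{Lemma}\label{ind}
The bounds \eqref{H1}--\eqref{H3} hold for all $k$.
\end{Lemma}
\begin{proof}
Assume them up to stage $k$, and keep the notation $\ell,\ell',\tilde q$. Call $\langle\zeta_k,\partial a\rangle$ the \emph{noise of the test} $a$. By \eqref{dec}, it equals $\langle c_k,a\rangle-\langle q_k,a\rangle$.

\emph{Proof of \eqref{H1}.} Let $z$ be the corner of an $\ell'$--cell, of depth at least $9\ell'$. We claim that $q_{k+1}(z)=0$ under the following conditions.
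\begin{itemize}
\item[(G1)] Every test centred in $\cn(z,30\ell')$ has noise smaller than $\frac14$ in modulus.
\item[(G2)] The set $Z$ of plaquettes in the sheet of $z$ which are within distance $6\ell'$ of $z$ and carry a non zero charge $q_k$ has diameter at most $60\ell$.
\item[(G3)] If $z$ is on a line, $q_k$ vanishes on the part of $\cn(z,30\ell')$ in the plane.
\end{itemize}
If $z$ is on a line, (G1) and (G3) imply that $\tilde q$ vanishes on the part of $\cn(z,29\ell')$ in the plane. The transport on the plane therefore deposits nothing on the line within distance $6\ell'$ of $z$. From here on the two kinds of sheet are treated alike.

For a test $a$ centred on the sheet of $z$ within distance $5\ell'$ of $z$, we have
\begin{equation}\label{read}
|\langle c_k,a\rangle-\langle q_k1_Z,a\rangle|<\tfrac14\,.
\end{equation}
Let $A$ be the set of alarmed plaquettes in this region. Each of them is within distance $\ell^{1.2}$ of $Z$, so $A\cup Z$ has diameter at most $\ell^{1.3}$. If $A\cup Z$ has no point within distance $2\ell'$ of $z$, then $\tilde q$ vanishes on the cell of $z$, and nothing is sent to $z$.

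Otherwise $A\cup Z$ lies within distance $3\ell'$ of $z$. Let $Q=\sum_Zq_k$. If $A$ is empty, then \eqref{read}, applied to $a_{z'}$ with $z'\in Z$, shows that $Q=0$. If $A$ is not empty, its first point $z'$ is the only leader of the sheet within distance $4\ell'$ of $z$. Since $a'_{z'}=1$ on $Z$, \eqref{read} gives $[\langle c_k,a'_{z'}\rangle]=Q$. In both cases the support of $\tilde q$ within distance $4\ell'$ of $z$ is empty or is an island. Again nothing is sent to $z$, and the claim follows.

The values of $q_k$ at two points of a sheet at distance greater than $60\ell$ are independent. By \eqref{H1} and Lemma \ref{noise}, one of the three conditions fails with probability at most $C\ell'^4\ell^{-800}\leq\ell'^{-400}$ if $z$ is in the plane, and at most $C\ell'^4\ell^{-400}\leq\ell'^{-200}$ if $z$ is on a line.

\emph{Proof of \eqref{H2}.} Let $z$ be arbitrary. If (G1) holds and $q_k$ vanishes on $\cn(z,30\ell')$, then $\tilde q$ vanishes on $\cn(z,29\ell')$, and hence $s_{k+1}$ vanishes on $\cn(z,\ell')$. The opposite event has probability at most $C\ell'^2\ell^{-200}\leq\ell'^{-100}$.

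\emph{Proof of \eqref{H3}.} Leaders in one sheet are more than $\ell'$ apart, so $\cn(z,25\ell')$ contains at most $C$ of them. By the properties of transport,
\begin{equation}\label{Ybound}
Y_{k+1}(z)\leq C\sum_{\cn(z,25\ell')}|\tilde q|\leq C\Big(1+\Xi+\sum_{\cn(z,30\ell')}|q_k|\Big)\,,
\end{equation}
where $\Xi$ is the largest modulus of the noise of a test centred in $\cn(z,25\ell')$. Lemma \ref{noise} gives $\E e^\Xi\leq(C\ell'^2\ell)^{1/\lambda}\leq2$. By \eqref{H1} and \eqref{H3},
$$
\E\exp\big(|q_k(z')|/2K^{k+1}\big)\leq1+2\ell^{-100}
$$
at each corner $z'$. The last sum in \eqref{Ybound} thus splits into $C$ sums $\Sigma$ of independent terms, each with $\E\exp(\Sigma/2K^{k+1})\leq2$. By H\"older's inequality, $\E\exp(Y_{k+1}(z)/CK^{k+1})\leq2$, with $C$ independent of $K$. It suffices to take $K\geq C$.

\emph{Stage $0$.} The field $\tilde q=c_0-\curl\eta$ is $1$--local. It vanishes where $|\curl\eta|<\frac12$ and is bounded by $2|\curl\eta|$. By \eqref{subg}, both $\Pb(\tilde q(z)\neq0)$ and $\E e^{|\tilde q(z)|}-1$ are at most $Ce^{-1/(C\sigma^2)}$, which is smaller than any fixed power of $1/\ell_0$. A union bound gives \eqref{H1} and \eqref{H2}. The first inequality in \eqref{Ybound}, with the sum split into $C$ sums of independent terms, gives \eqref{H3}.
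\end{proof}

\begin{proof}[Proof of Proposition \ref{rec}]
All depths are at most $T$, so $q_k=0$ as soon as $\ell_k>T$. We stop there. Then $\curl\zeta=c_k$, which proves (i). Oddness and locality give (ii). By \eqref{H2} and \eqref{H3}, $\E s_k(b)^2\leq CK^{2k+2}\ell_k^{-48}$. Finally, $s_k(b)$ is independent of $s_k(b')$ for all but $CD\ell_k^2$ bonds $b'$, because at most $D+2$ bonds share a foot. This gives (iii).
\end{proof}

\section{The phase error}\label{sec:err}

The error of our estimator will be $2\pi\langle\zeta,f\rangle$ for a suitable flow $f$. Its variance may be large, so a second moment bound is not enough. We use the fact that different time scales are nearly independent.

For $n\geq0$, the \emph{$n$--th slab} is the set of bonds whose time satisfies $4^n\leq1+|t|<4^{n+1}$. Given a form $f$, put
$$
v(b)=\E(2\pi\eta(b))^2\,,\qquad\alpha_n^2=\sum_{b\in\text{slab }n}v(b)f(b)^2\,.
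$$

\begin{Prop}\label{char}
For every $\eps>0$ there are $\alpha_*,\sigma_*>0$, depending only on $\eps$ and $D$, with the following property. If $\sigma\leq\sigma_*$, $\sup_n\alpha_n\leq\alpha_*$, and $v\geq\sigma^8$ on the support of $f$, then
$$
\big|\E e^{2\pi i\langle\zeta,f\rangle}\big|\geq\exp\Big(-\frac{1+\eps}2\sum_bv(b)f(b)^2-\sigma^{10}\Big)\,.
$$
\end{Prop}
\begin{proof}
Write $\|\cdot\|_2$ for the norm of $L^2(\Pb)$. Let $X_n$ be the contribution of slab $n$ to $2\pi\langle\eta,f\rangle$, so that $\E X_n=0$ and $\|X_n\|_2=\alpha_n$. Let $f_n$ be the restriction of $f$ to the times with $2\cdot4^{n-1}\leq1+|t|<2\cdot4^n$, and put
$$
W_n=2\pi\sum_{k:\,30\ell_k\leq4^{n-1}}\langle s_k,f_n\rangle\,.
$$
By Proposition \ref{rec}, $W_n$ has mean zero, depends only on slabs $n-1$ and $n$, and satisfies
$$
\beta_n:=\|W_n\|_2\leq\sigma^{15}(\alpha_{n-1}+\alpha_n)\,,\qquad\text{where }\alpha_{-1}=0\,.
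$$

For the remaining terms, let $n_k$ be the largest $n$ with $4^{n-1}<30\ell_k$. These indices are distinct. Put $W'_{n_k}=2\pi\langle s_k,f_0+\dots+f_{n_k}\rangle$, and $W'_n=0$ for all other $n$. Then $W'_n$ depends only on slabs $0,\dots,n$, and the numbers $r_n=2^n\|W'_n\|_2$ satisfy
$$
\sum_nr_n\leq C\sigma^{-4}\sum_k2^{n_k}(n_k+1)^{1/2}\ell_k^{-20}\leq\sigma^{14}\,.
$$

Let $F_n=\exp\big(i\sum_{j\leq n}(X_j+W_j+W'_j)\big)$ and $\phi_n=\E F_n$. For large $n$, $F_n=e^{2\pi i\langle\zeta,f\rangle}$. Denote by $\E_n$ the conditional expectation given the noise in slab $n$ alone, and write $\E_nF_n=\phi_n(1+u_n)$. We start from $\phi_{-1}=1$ and $u_{-1}=0$, and assume inductively that $|\phi_{n-1}|\geq2^{-n}$ and $\|u_{n-1}\|_2\leq1$. As the slabs are independent,
$$
\E_nF_n=\phi_{n-1}e^{iX_n}(1+g_n)\,,\qquad\big\|g_n-\E_n\big[(1+u_{n-1})(e^{iW_n}-1)\big]\big\|_2\leq r_n\,.
$$
Since $u_{n-1}$ is independent of slab $n$, the Cauchy--Schwarz inequality gives
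$$
\|g_n\|_2\leq2\beta_n+r_n\,,\qquad|\E g_n|\leq\tfrac12\beta_n^2+\|u_{n-1}\|_2\beta_n+r_n\,.
$$
Therefore
$$
\Big|\frac{\phi_n}{\phi_{n-1}}-1\Big|\leq e_n:=\tfrac12\alpha_n^2+\alpha_n\|g_n\|_2+|\E g_n|\,.
$$
The $e_n$ are uniformly as small as we wish if $\alpha_*$ and $\sigma_*$ are small. It follows that $|\phi_n|\geq|\phi_{n-1}|/2$ and
$$
\|u_n\|_2\leq2\|e^{iX_n}(1+g_n)-1\|_2\leq2(\alpha_n+2\beta_n+r_n)\leq1\,,
$$
which closes the induction. These bounds also give $\sum_ne_n\leq(\frac12+C\sigma^{15})\sum_n\alpha_n^2+C\sigma^{14}$. The assertion follows from $|\phi_n|\geq\prod_{j\leq n}(1-e_j)$.
\end{proof}

\section{General results}\label{sec:gen}

We need the following theorem of Sekanina \cite{Se}, see also \cite{Ka}: the vertices of a finite connected graph can be numbered $1,\dots,N$ in such a way that consecutive vertices are at distance at most $3$.

\begin{Thm}\label{main}
For every $D\geq2$ and $\eps>0$ there is $\kappa_0(D,\eps)$ with the following property. If $\kappa\geq\kappa_0(D,\eps)$, then for every finite network $G$ of degree at most $D$ and all $x,y\in V$,
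$$
\exp\Big(-(1+\eps)\frac{R(x,y)}{4\kappa}\Big)\leq\gamma_0(x,y)\leq\exp\Big(-(1-\eps)\frac{R(x,y)}{4\kappa}\Big)\,.
$$
The lower bound holds for all offset charges and in every charge sector.
\end{Thm}
\begin{proof}
By Proposition \ref{upper} and \eqref{offs}, only the lower bound for $\nu=0$ and $x\neq y$ remains. We may assume $\eps<\frac12$. The constants in this proof, and the terms $o(1)$ as $\kappa\to\infty$, depend only on $D$ and $\eps$.

\emph{Step 1: reduction to discrete time.} Number the vertices as in Sekanina's theorem. For $u<N$, choose a path $\pi_u$ of length at most $3$ from $u$ to $u+1$ in $G$. An edge lies on at most $M=M(D)$ of these paths. Put $\tau=\kappa^{1/2}/J$, so that $U\tau=\kappa^{-3/2}$. Consider the XY approximation with $S=(T+1)\tau$ and $\tau/\delta$ an integer.

We split its couplings into parallel bonds. Each edge of $G$ gets a \emph{main copy}, with a fraction $1-\eps$ of the coupling, and an \emph{auxiliary copy} with a fraction $\eps/M$ for each $\pi_u$ through it. Each temporal bond at a vertex gets a main part, with a fraction $1-\eps$, and a part with a fraction $\eps/(D(M+1))$ for each copy incident to that vertex. What is left over is discarded.

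Consider a copy with endpoints $u,v$, and an integer $|t|\leq T$. The bonds assigned to this copy which have both ends at times in $[t\tau,(t+1)\tau)$ form a ladder. We detach it from the rest of the model except at $(u,t\tau)$ and $(v,t\tau)$, by giving it private angle variables at all its other vertices. We keep only these ladders and the main temporal parts between the times $\pm T\tau$. The original model is recovered by merging vertices and increasing couplings. By Lemma \ref{dup}(a), its two--point function dominates the modulus of that of the new model, with arbitrary shifts on the bonds of the latter.

Integrate out all variables except the $\theta_u(t\tau)$, $|t|\leq T$, and let $\delta\to0$. We obtain a model on $V\times\{-T,\dots,T\}$. Its temporal weights are wrapped Gaussians of variance $v'=\kappa^{-3/2}/(1-\eps)$. A copy of strength $J_c$ has the even weight
$$
w(\varphi)=\E\exp\Big(J_c\int_0^\tau\cos(\varphi+B_s)\,ds\Big)=\big(1+O(\kappa^{-1/4})\big)e^{J_c\tau\cos\varphi}\,.
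$$
Here $B$ is a Brownian motion with $\E B_\tau^2=O(\kappa^{-3/2})$. The estimate is uniform in $\varphi$, because the two exponents differ by at most $\kappa^{1/2}\sup_{s\leq\tau}|B_s|$.

A shift of a temporal weight is produced by shifting one bond of the corresponding chain, and a shift of $w$ by shifting all the rungs of the ladder. So, if $\gamma^S$ denotes \eqref{finS} for $F=\cos(\theta_x-\theta_y)$, then
\begin{equation}\label{twist}
\gamma^S\geq\big|\langle e^{i(\theta_y(0)-\theta_x(0))}\rangle_{w(\cdot-\alpha)}\big|
\end{equation}
for all shifts $\alpha$ in the discrete time model.

\emph{Step 2: the inference problem.} Let the angles $\theta$ be independent and uniform. On each bond of the discrete time model we observe
$$
O(b)=d\theta(b)+2\pi\eta(b)\pmod{2\pi}\,,
$$
with independent noises. On temporal bonds $2\pi\eta(b)$ is centred Gaussian with variance $v'$. On the copies it has density proportional to $w$ on $[-\pi,\pi]$. The conditional law of $\theta$ given $O$ is the model with shifts $\alpha=O$. By \eqref{twist}, for every measurable $\bt$--valued estimator $\Phi$,
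\begin{equation}\label{bayes}
\gamma^S\geq\big|\E e^{i(\Phi(O)-\theta_y(0)+\theta_x(0))}\big|\,.
\end{equation}

Add up, with signs, the observations on the auxiliary copies along $\pi_u$. This gives an observation on a new edge $(u,u+1)$, whose noise is a sum of at most three of the previous ones. No auxiliary copy is used twice. We are thus in the setting of Section \ref{sec:rec}, the chords being the main copies of the edges of $G$.

The inequality $1-\cos\varphi\geq2\varphi^2/\pi^2$ on $[-\pi,\pi]$ shows that \eqref{subg} holds with $\sigma^2=C\kappa^{-1/2}$. On the chords, $v(b)$ equals $v''=(1+o(1))\kappa^{-1/2}/(1-\eps)$. Hence, for large $\kappa$,
\begin{equation}\label{vv}
v',v''\geq\sigma^8\,,\qquad\sqrt{v'v''}=\frac{1+o(1)}{(1-\eps)\kappa}\,.
\end{equation}

The observations determine $\curl\eta$ modulo $1$, and so they determine $\curl\zeta$. Let $\Gamma$ be the unit flow along a path of chords from $x$ to $y$ at time $0$. For any real function $h$ on the plaquettes, take
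$$
\Phi=\langle O,\Gamma\rangle+2\pi\langle\curl\zeta,h\rangle\,.
$$
Since $\Gamma$ and $\zeta-\eta$ are integer valued, $\Phi=\theta_y(0)-\theta_x(0)+2\pi\langle\zeta,\Gamma+\partial h\rangle$ modulo $2\pi$. So \eqref{bayes} becomes
\begin{equation}\label{key}
\gamma^S\geq\big|\E e^{2\pi i\langle\zeta,\Gamma+\partial h\rangle}\big|\,.
\end{equation}

\emph{Step 3: the flow.} Give the temporal bonds of $G\times\bz$ resistance $v'$ and the spatial ones resistance $v''$. Let $f$ be the unit current flow from $(x,0)$ to $(y,0)$. Write $\delta_y-\delta_x=\sum_\lambda p_\lambda$, with $p_\lambda$ in the eigenspace of $L$ for the eigenvalue $\lambda>0$. Then $f=d\psi/v$, where
$$
\psi(t)=\sum_\lambda\frac{v'e^{-\omega_\lambda|t|}}{2\sinh\omega_\lambda}\,p_\lambda\,,\qquad2\sinh\frac{\omega_\lambda}2=\sqrt{\lambda v'/v''}\,.
$$
The energy of $f$ is
\begin{equation}\label{energy}
\sum_bv(b)f(b)^2=\sum_\lambda\frac{v'\|p_\lambda\|^2}{2\sinh\omega_\lambda}\leq\frac12\sqrt{v'v''}\,R(x,y)\,.
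\end{equation}
The bonds of time $t$ contribute at most $2v'\sum_\lambda\|p_\lambda\|^2e^{-2\omega_\lambda|t|}$ to it. For large $\kappa$ we have $2\omega_\lambda\geq\sqrt{\lambda v'/v''}$, and Lemma \ref{spec} gives $\sum_{\lambda\leq s}\|p_\lambda\|^2\leq16\sqrt s$. The contribution is therefore at most $32\sqrt{v'v''}/|t|$ for $t\neq0$, and at most $4v'$ for $t=0$. So the energy in each slab is $O(1/\kappa)$, uniformly in $G$, $x$ and $y$.

Put $h(e,t)=-\sum_{s\leq t}(f-\Gamma)(e,s)$ on the chords, and $h=0$ on the path edges. The forms $\partial h$ and $f-\Gamma$ are divergence free, agree on spatial bonds and vanish as $t\to-\infty$. Hence they coincide. Since $h$ is bounded, the truncations $h_T(e,t)=(1-|t|/T)_+h(e,t)$ satisfy $\Gamma+\partial h_T\to f$ in $\ell^2$ as $T\to\infty$.

For large $T$, Proposition \ref{char} thus applies to $\Gamma+\partial h_T$. Letting $T\to\infty$ in \eqref{key}, and using \eqref{vv} and \eqref{energy}, we get
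$$
-\log\gamma_0(x,y)\leq(1+o(1))\,\frac{1+\eps}{1-\eps}\,\frac{R(x,y)}{4\kappa}+O(\kappa^{-5/2})\,.
$$
The last term is absorbed in the first, because $R(x,y)\geq\sqrt{2/D}$. As $\eps$ is arbitrary, the proof is complete.
\end{proof}

We can now give the criterion for condensation.

\begin{Thm}\label{crit}
Let $G$ be an infinite network of degree at most $D$.
\begin{itemize}
\item[(i)] If $G\times\bz$ is recurrent, then $\Psi\equiv0$ for all $U,J>0$.
\item[(ii)] If $G\times\bz$ is transient and $\kappa\geq\kappa_0(D,\eps)$, then for every $x$,
$$
0<\exp\Big(-(1+\eps)\frac{R(x)}{4\kappa}\Big)\leq\Psi(x)\leq\exp\Big(-(1-\eps)\frac{R(x)}{4\kappa}\Big)\,.
$$
Moreover, $\Psi_{\Lambda,\nu}(x)\geq\Psi(x)$ for all finite $\Lambda\ni x$ and all $\nu$.
\end{itemize}
\end{Thm}
\begin{proof}
We may assume $\kappa_0\geq\max\{1,\eps^{-1/2}\}$. Part (i) and the upper bound follow from \eqref{trans}, Proposition \ref{upper} and monotonicity in $J$. The last assertion follows from \eqref{offs}.

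For the lower bound, let $\Lambda\ni x$ be finite and connected. Take two copies of the graph induced on $\Lambda$. For each edge of $G$ from a vertex $u\in\Lambda$ to the exterior, join the two copies of $u$ through a new vertex of degree two. The result is a finite network $G'$ of degree at most $D$. On functions which are odd under the exchange of the copies, its Laplacian acts as $L_\Lambda$. So, if $x'$ is the mirror image of $x$, we have $R(x,x')=2R_\Lambda(x)\leq2R(x)$, the left hand side being computed in $G'$.

Fixing the angles of all the new vertices at $0$ increases the correlations and decouples the two copies. By Theorem \ref{main} for $G'$,
$$
\Psi_{\Lambda,0}(x)^2\geq\gamma_0(x,x')\geq e^{-2(1+\eps)R(x)/4\kappa}\,.
$$
Now let $\Lambda\uparrow V$.
\end{proof}

\begin{Cor}\label{grow}
Let $\kappa\geq\kappa_0(D,\frac12)$, and let $C$ denote a constant depending only on $c$ and $\alpha$ in \eqref{growth}.
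\begin{itemize}
\item[(i)] If $G$ is infinite and \eqref{growth} holds at one vertex $x$, then $\Psi>0$ everywhere and $\Psi(x)\geq e^{-C/\kappa}$. If instead $\sum_r|B(x,r)|^{-1}=\infty$, then $\Psi\equiv0$.
\item[(ii)] If $G$ is finite and \eqref{growth} holds at $x$ and $y$, then $\gamma_\nu(x,y)\geq e^{-C/\kappa}$ for every $\nu$. If it holds at all vertices, the largest eigenvalue of $\gamma_\nu$ is at least $e^{-C/\kappa}|V|$.
\end{itemize}
\end{Cor}
\begin{proof}
Combine Proposition \ref{vol} with Theorems \ref{main} and \ref{crit}. For the eigenvalue, test $\gamma_\nu$ on the constant vector.
\end{proof}

\begin{Rem}${}$\\
{\bf(i)} Part (ii) is Bose--Einstein condensation in the sense of Penrose and Onsager, with a condensate fraction tending to one as $\kappa\to\infty$. It applies to the graphs of the Sierpi\'nski gasket, whose growth exponent is $\log3/\log2$, and to the Vicsek trees, with exponent $\log5/\log3$. By comparison, quasi--long--range order is reported on the gasket in the opposite, hard--core, regime \cite{Ca}.\\
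{\bf(ii)} The cluster points of the ground states defining $\Psi$ are locally normal. Indeed, comparing with the trial state in which the rotor at $x$ is put in the constant wave function gives $\langle n_x^2\rangle\leq4D\kappa^2$, uniformly in $\Lambda$. When $\Psi>0$ these states are not gauge invariant.\\
{\bf(iii)} By Lemma \ref{dup}, all the lower bounds remain valid for non identical junctions and islands, provided $J_e\geq J$ and $0<U_x\leq U$.
\end{Rem}

\section{Comb graphs}\label{sec:comb}

Let $G_0$ be an infinite network. The comb $G_0\comb\bz$ has vertices $(g,j)$, with $g$ a vertex of $G_0$ and $j\in\bz$. Each tooth $\{g\}\times\bz$ is a copy of $\bz$, and the backbone $j=0$ is a copy of $G_0$. The cases $G_0=\bz^d$ and $G_0=\bn$ are among the main examples of \cite{F}.

\begin{Lemma}\label{combR}
On $G_0\comb\bz$ we have $R(g,j)=\frac1\pi\log(1+|j|)+O(1)$, with an absolute constant in $O(1)$.
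\end{Lemma}
\begin{proof}
The ball of radius $r$ about $(g,0)$ has at least $(r+1)^2$ vertices. So $R(g,0)=O(1)$ by Proposition \ref{vol}. By symmetry, it remains to treat $j\geq1$. Let $G_\omega(j)$ be the diagonal entry of $(L+\omega^2)^{-1}$ at $(g,j)$, and write $\omega=2\sinh(a/2)$. Comparison with the Dirichlet and Neumann Laplacians on the half tooth $\{1,2,\dots\}$ gives
$$
\frac{1-e^{-2aj}}{\omega\sqrt{4+\omega^2}}\leq G_\omega(j)\leq\frac{1+e^{-a(2j-1)}}{\omega\sqrt{4+\omega^2}}\,.
$$
Hence $\int_{1/j}^\infty G_\omega(j)\,d\omega=\frac12\log j+O(1)$.

The resistance between $(g,0)$ and $(g,j)$ is $j$, so $G_\omega(j)\leq2G_\omega(0)+2j$. The integral over $[0,1/j]$ is therefore at most $\pi R(g,0)+2$. Now use \eqref{sqrt}.
\end{proof}

\begin{Thm}\label{combthm}
Suppose that $G_0\comb\bz$ has degree at most $D$. Let $0<\eps<1$ and $\kappa\geq\kappa_0(D,\eps)$. Then, with an absolute constant $C$,
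$$
e^{-C/\kappa}(1+|j|)^{-\frac{1+\eps}{4\pi\kappa}}\leq\Psi(g,j)\leq e^{C/\kappa}(1+|j|)^{-\frac{1-\eps}{4\pi\kappa}}\,.
$$
Moreover, on the finite combs $[-n,n]\comb[-n,n]$ with $\kappa\geq\kappa_0(4,\frac12)$, we have $\gamma_\nu(x,y)\geq e^{-C/\kappa}$ for all $n$, all $\nu$ and all $x,y$ on the backbone.
\end{Thm}
\begin{proof}
The first part follows from Theorem \ref{crit} and Lemma \ref{combR}. The second is Corollary \ref{grow}(ii), since \eqref{growth} holds at the backbone vertices uniformly in $n$.
\end{proof}

\begin{Rem}
Neither the backbone $\bz$ nor a tooth has a condensate on its own, yet the comb does, as predicted in \cite{KPRS,RP}. In this sense the condensation induced by the wiring survives the interaction at zero temperature. Its shape is different, however. In the Pure Hopping model it is the Perron--Frobenius weight, which decays exponentially along the teeth \cite{F}. With the charging energy it decays as a small power of the distance from the backbone.
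\end{Rem}

\end{document}
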